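\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Oct}{\mathbb O}
\newcommand{\bV}{\mathbb V}
\newcommand{\bE}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\gm}{\mathfrak m}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\tX}{\tilde X}
\newcommand{\tY}{\tilde Y}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\pf}{\noindent{\bf Proof:} }
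\newcommand{\step}[1]{\medskip\noindent{\bf Step #1:} }
\newcommand{\eop}{\ $\blacksquare$\medskip}

\begin{document}

\begin{center}
{\LARGE\bf CR twistor spaces of $G_2$-structures\\[2mm]
and hypersurfaces in $S^8$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $M$ be a 7-manifold with a $G_2$-structure. Every connection on its unit
sphere bundle, linear or not, defines an almost CR-structure on this bundle.
For the Levi-Civita connection it is known to be integrable only in the flat
parallel case. We treat all connections. For simply connected $M$, the
integrable structures defined by linear connections correspond to conformal
immersions $M\to S^8$. An arbitrary integrable structure forces the conformal
Gauss and Codazzi equations to be locally solvable on a dense open set.
Consequently, no connection works on a non-flat holonomy $G_2$-manifold,
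whereas every stably parallelizable 7-manifold has a $G_2$-structure with an
integrable CR twistor space.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{CR twistor structures of a $G_2$-manifold}

This paper grew out of Verbitsky's article \cite{V}, which carries LeBrun's CR
twistor space of a 3-manifold \cite{L1} over to dimension 7. That construction
uses a $G_2$-structure together with its Levi-Civita connection. We let the
connection vary, and ask when the result is integrable.

\begin{definition}
A {\bf $G_2$-structure} on a 7-manifold $M$ is a 3-form $\rho$ whose
stabilizer at each point is the compact group $G_2$. It determines an
orientation, a metric $g$, and a vector product with
$\rho(x,y,z)=g(x\times y,z)$. We write $\nabla$, $R$, $W$ for the Levi-Civita
connection, its curvature and its Weyl tensor. If $\nabla\rho=0$, then $M$ is
a {\bf holonomy $G_2$-manifold}. This is not assumed unless stated.
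\end{definition}

Let $\pi:S^6M\to M$ be the unit sphere bundle. Tensors are extended
complex-linearly. For $v\in S^6M$, the operator $v\times\cdot$ is a complex
structure on $v^\bot$, with $(0,1)$-space
\[
E_v=\{X\in T_{\pi(v)}M\otimes\C \mid v\times X=-iX\}.
\]
These spaces form an isotropic rank 3 subbundle $E\subset\pi^*TM\otimes \C$.

\begin{definition}
A {\bf twistor structure} is a smooth subbundle
$B^{0,1}\subset TS^6M\otimes\C$ which $\pi_*$ maps isomorphically onto $E$.
It is {\bf integrable} if $[B^{0,1},B^{0,1}]\subset B^{0,1}$, and then it is a
CR-structure. The horizontal lift of $E$ by any Ehresmann connection on $S^6M$
is a twistor structure, and all twistor structures arise in this way. We call
$B^{0,1}$ {\bf linear} if it comes from a linear connection on $TM$, acting on
$S^6M$ as on the bundle of rays.
\end{definition}

\begin{remark}
The main theorem of \cite{V} asserts that the twistor structure of $\nabla$ is
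integrable exactly for holonomy $G_2$-manifolds. Fiorenza and L\^e \cite{FL}
found that Proposition 3.2 of \cite{V} is incorrect. They proved, with the
help of computer algebra, that this structure is integrable if and only if
$\nabla\rho=0$ and $g$ is flat. So the Levi-Civita connection gives no curved
examples. A different twistor construction for $G_2$-manifolds, with a
5-dimensional quadric as the fibre, is studied in \cite{P}.
\end{remark}

Put $R(X,Y,Z,U)=g(R(X,Y)Z,U)$. For a symmetric form $h$ put
\[
(h\wedge h)(X,Y,Z,U)=h(X,U)h(Y,Z)-h(X,Z)h(Y,U),
\]
and define $h\wedge h'$ by polarization.

\begin{definition}
A {\bf hypersurface tensor} on $(M,g)$ is a complex symmetric 2-tensor $h$,
taken modulo multiples of $g$, such that
\begin{align}
R&=h\wedge h+2g\wedge P,\label{G}\\
(\nabla_Xh)(Y,Z)-(\nabla_Yh)(X,Z)&=b(X)g(Y,Z)-b(Y)g(X,Z)\label{C}
\end{align}
for some symmetric tensor $P$ and some 1-form $b$.
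\end{definition}

These are the conformal Gauss and Codazzi equations. Locally, a real solution
is the second fundamental form of a conformal immersion into $S^8$. An
imaginary solution corresponds to a spacelike conformal immersion into
Minkowski space $\R^{7,1}$, and a general one to a conformal immersion into
the complex quadric of dimension 8 (Subsection \ref{flat}).

Our first theorem classifies the integrable linear structures.

\begin{theorem}\label{A}
Let $M$ be a connected manifold with a $G_2$-structure.
\begin{description}
\item[(i)] Each hypersurface tensor $h$ defines an integrable twistor
structure $B^{0,1}_h$, which determines $h$. If $M$ is simply connected, then
$(S^6M,B_h^{0,1})$ has a generic CR immersion into the variety of isotropic
5-planes in $\C^{10}$.
\item[(ii)] The integrable linear twistor structures are exactly the
$B^{0,1}_h$ with $h$ real. If $M$ is simply connected, they are in bijection
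with conformal immersions $M\to S^8$, taken up to orientation-preserving
M\"obius transformations.
\end{description}
\end{theorem}

Non-linear connections depend on arbitrary functions of 13 variables. The main
result is that they give locally no new metrics, at least on a dense open set.

\begin{definition}
A Weyl tensor is {\bf special} if it is the Weyl part of
$\kappa\,\gamma\wedge\gamma$, where $\kappa\in\R$ and
$\gamma=(e^1)^2+(e^2)^2$ for real orthonormal covectors $e^1,e^2$. A point
$x\in M$ is {\bf special} if $W_x$ is special. Special points form a closed set.
\end{definition}

\begin{theorem}\label{B}
Let $M$ be a manifold with a $G_2$-structure, and $B^{0,1}$ an arbitrary
integrable twistor structure. Then the following holds.
\begin{description}
\item[(i)] At every point, $W$ is the Weyl part of $\pm a\wedge a$ for a real
symmetric form $a$.
\item[(ii)] Over the set of non-special points, $B^{0,1}=B^{0,1}_h$ for a
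unique hypersurface tensor $h$, which at each point is real or imaginary.
\item[(iii)] Every point of some dense open subset of $M$ has a neighbourhood
which carries a hypersurface tensor.
\end{description}
\end{theorem}

Theorem \ref{A} is proved in Section \ref{S4}, and Theorem \ref{B} in Section
\ref{S5}.

\begin{remark}
By Theorem \ref{A} (i), the local existence of an integrable twistor structure
and of a hypersurface tensor are thus equivalent on a dense open set. Statement
(ii) fails at special points (Example \ref{ex}). We do not classify the
non-linear structures there, and we do not know whether the dense set in (iii)
can always be taken to be $M$.
\end{remark}

\begin{remark}
The target in Theorem \ref{A} (i) has the classical twistor space of $S^8$ as a
component (see \cite{OR}). That a hypersurface inherits a CR twistor space from
the ambient manifold is an idea due, in dimension 3, to LeBrun \cite{L1,L2}.
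For the case $h=0$ compare \cite{TC}, where totally geodesic null foliations in
odd dimensions are related to conformal flatness. The main new point here is
the converse, that integrability produces the hypersurface.
\end{remark}

\subsection{Applications}

First of all, no change of connection can restore the theorem stated in \cite{V}.

\begin{corollary}
A holonomy $G_2$-manifold admits an integrable twistor structure if and only if
it is flat.
\end{corollary}

\pf In the flat case take $h=0$. Conversely, a holonomy $G_2$ metric is
Ricci-flat, so $R=W$. This operator on $\Lambda^2TM$ takes values in
$\mathfrak g_2$, which is the kernel of the vector product. By Theorem \ref{B}
(i), it is diagonal in the basis $e_j\wedge e_l$, where $e_j$ is an orthonormal
eigenbasis of $a$. Since $e_j\times e_l\ne0$, all its eigenvalues vanish.\eop

On the other hand, there are many curved examples, compact ones included.

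\begin{corollary}
A stably parallelizable 7-manifold has a $G_2$-structure with an integrable
linear twistor structure, and one can be found in each homotopy class of
$G_2$-structures. A simply connected 7-manifold which has such a
$G_2$-structure is stably parallelizable.
\end{corollary}

\pf A stably parallelizable 7-manifold is spin, so it has $G_2$-structures. It
immerses in $\R^8$ by Hirsch's theorem \cite{H}. Any $G_2$-structure can be
deformed to one with the induced metric, and Theorem \ref{A} applies to the
second fundamental form. Conversely, an oriented manifold immersed in $S^8$ has
stably trivial tangent bundle.\eop

This applies, for instance, to all exotic 7-spheres.

\begin{remark}
The description of instantons proposed in \cite{V} cannot be restored either.
The pullback of a bundle with connection is CR-holomorphic if and only if the
curvature vanishes on all $E_v$. By Lemma \ref{BW} (iii), the connection is
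then flat.
\end{remark}

\section{Isotropic 3-planes in $\C^7$}\label{S2}

\subsection{Octonions and the quadric}

Let $V=\operatorname{Im}\Oct$ and $V_\C=V\otimes\C$. Let
$Q\subset\mathbb P(\Oct\otimes\C)$ be the 6-dimensional quadric of null
octonions. We recall some standard facts about pure spinors (see \cite{Ha}).

The map $\psi\mapsto E_\psi=\{X\in V_\C\mid X\psi=0\}$ identifies $Q$ with the
variety of isotropic 3-planes in $V_\C$. It commutes with $Spin(7)$ and with
complex conjugation. The tautological bundle $E$ has $\det E=\cO(-2)$, and the
homogeneous coordinate ring of $Q$ is factorial.

For a unit vector $v\in V$ one has $E_{1+iv}=E_v$. This embeds $S^6$ into $Q$
as the set of real points of the affine quadric
$\{1+iv\mid v\in V_\C,\ g(v,v)=1\}$. Hence $S^6$ is Zariski dense in $Q$, and
$\cO(1)$ is trivial on it. Moreover, {\em the Taylor series of a smooth complex
function at a point of $S^6$ is an element of the completed local ring of $Q$.}

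Every linear subspace $\mathbb P^3\subset Q$ meets $S^6$. Indeed, it has the
form $\{a+iJa\}$ for an orthogonal complex structure $J$ on $\Oct$, so it
contains $1+iJ1$. The planes $E$ containing a given null vector form such a
subspace.

Let $\cF$ be the variety of isotropic 2-planes $N\subset V_\C$. Its Picard
group is generated by $\det N^*$. The 3-planes containing $N$ form a line
$\mathbb P(L_N)\subset Q$, where $L_N=\{\psi\mid N\psi=0\}$. As bundles on
$\cF$, $\det L_N\cong\det N$.

\subsection{Sections of tautological bundles}

\begin{lemma}\label{BW}
\begin{description}
\item[(i)] Restriction identifies $H^0(Q,S^2E^*)$ and $H^0(\cF,S^2N^*)$ with
the space $S^2_0V_\C^*$ of trace-free forms. It identifies
$H^0(Q,\Lambda^2E^*)$ and $H^0(\cF,\det N^*)$ with $\Lambda^2V_\C^*$.
\item[(ii)] $H^0(Q,S^2E^*(-1))=0$, and $H^0(Q,E(k))=0$ for $k\le1$.
\item[(iii)] A 2-form vanishing on all $E_v$, $v\in S^6$, is zero. An algebraic
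curvature tensor vanishes on all $E_v$ if and only if it has the form
$g\wedge P$. A tensor in $\Lambda^2V_\C^*\otimes V_\C^*$ with zero alternation
vanishes on all $E_v$ if and only if it has the form of the right-hand side of
\eqref{C}.
\end{description}
\end{lemma}

\pf (i) is the Borel--Weil theorem. For (ii), restrict to a line
$\mathbb P(L_N)$, on which $N$ is trivial and $E/N=\cO(-2)$. A section of
$S^2E^*(-1)$ must vanish on $N$, and a section of $E(k)$ must take values in
$N$. Since $N\subset E$ is arbitrary, both sections are zero. In (iii), $S^6$
may be replaced by $Q$, by density. The trace-free tensors of each type form an
irreducible $SO(7)$-module, whose highest weight vector does not vanish on all
isotropic 3-planes.\eop

The next lemma is a case of the formula for symmetric degeneracy loci
\cite{HT}. We give a direct argument.

\begin{lemma}\label{top}
Over $S^6$, every continuous section of $\Lambda^2E^*$ has a zero, and every
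continuous section of $S^2E^*$ has rank at most 1 at some point.
\end{lemma}

\pf As a real bundle $E\cong TS^6$, so $c:=c_3(E^*)\neq0$. The first claim
follows because $\Lambda^2E^*\cong E$ over $S^6$. Let $\lambda$ be the
tautological line bundle on the bundle of lines in $E^*$, and
$z=c_1(\lambda^*)$, so that $z^3=-c$. The Chern character gives
$c_3(S^2E^*)=7c$. The rank 5 bundle $S^2E^*/\lambda^2$ therefore has total
Chern class $(1+7c)/(1-2z)$, and top class $32z^5+28cz^2=-4cz^2\ne0$. A section
of rank at least 2 everywhere would give a nowhere vanishing section of this
bundle.\eop

\section{The Gauss equation on $S^6$}\label{S3}

This section concerns a single tangent space. We show that a smooth solution of
the Gauss equation is usually forced to be independent of $v$.

\begin{proposition}\label{rigid}
Let $W$ be a real Weyl tensor on $V$, and $h$ a smooth section of $S^2E^*$ over
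$S^6$ such that $h\wedge h=W|_E$. If $W$ is not special, then $h$ is the
restriction of a form $h_0\in S_0^2V_\C^*$. This form is real or imaginary, and
$W$ is the Weyl part of $h_0\wedge h_0$.
\end{proposition}

\pf Using $\Lambda^2E=E^*(-2)$, regard $W|_E$ as a section
$\Phi\in H^0(Q,S^2E(4))$. In a local frame the equation reads $\adj h=\Phi$,
where $\adj$ is the adjugate of a $3\times3$ matrix. Thus
\begin{equation}\label{adj}
\det\Phi=(\det h)^2,\qquad \adj\Phi=(\det h)\,h\qquad\text{on } S^6.
\end{equation}
Here $\det\Phi\in H^0(\cO(8))$ and $\adj\Phi\in H^0(S^2E^*(4))$. In Steps 1--4
we assume that $\det\Phi\ne0$. In Steps 5--6 we show that otherwise $W$ is
special.

\step1 At a point of $S^6$, $\det\Phi$ is a square in the completed local ring,
by \eqref{adj}. A reduced divisor stays reduced after completion. So every
irreducible factor of $\det\Phi$ which vanishes somewhere on $S^6$ has even
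multiplicity. Write
\[
\det\Phi=s^2w,\qquad \deg s=4-m,\qquad \deg w=2m,
\]
where each irreducible factor of $s$ has a zero on $S^6$, and $w$ has none. By
\eqref{adj}, $s$ divides $\adj\Phi$ in the completed local ring, hence in the
local ring, at each point of $S^6$. Every component of $\{s=0\}$ contains such
a point. Therefore $h_m:=\adj\Phi/s$ is a regular section of $S^2E^*(m)$ on
$Q$. It satisfies
\[
\adj h_m=w\Phi,\qquad \det h_m=w^2s.
\]

\step2 We show that $m\le1$. Suppose that $\deg s\le2$. Both $S^6$ and the
divisor of $\det\Phi$ are invariant under conjugation, so we may take $s$ to be
a real polynomial on $\Oct$. If $\deg s\le 1$, then $s$ has no multiple zeros
on $Q$. If $\deg s=2$, its multiple zeros are eigenvectors of a real symmetric
operator which is not scalar.

For a unit octonion $a$, let $S_a=\{a+iu\mid u\in\Oct,\ u\bot a,\ |u|=1\}$.
This is a translate of $S^6=S_1$ by an element of $Spin(7)$. Choose $a$ close
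to $1$ and, if $\deg s=2$, not an eigenvector. The real part of an eigenvector
is an eigenvector, so $s$ has no multiple zeros on $S_a$. Also $w$ has no zeros
there. At a point where $h_m$ has rank at most 1, $\det h_m=w^2s$ vanishes to
second order. Hence $h_m$ has rank at least 2 on all of $S_a$, contradicting
Lemma \ref{top}.

\step3 We find $h_0\in S_0^2V_\C^*$ with $\adj h_0=\Phi$. For $m=0$ this
follows from Lemma \ref{BW} (i), after rescaling. Let $m=1$. Restricting $h_1$
to $N$ along the line $\mathbb P(L_N)$ gives a linear map
$\eta_N:L_N\to S^2N^*$, with
\begin{equation}\label{eta}
\det\eta_N(\psi)=w(\psi)\,\sigma(N).
\end{equation}
Here $\sigma=W|_N$ is a section of $(\det N^*)^2$ on $\cF$. Its divisor is
reduced, for otherwise $\sigma$ would be the square of a 2-form, and $\Phi$
would have rank at most 1.

The determinant is a non-degenerate quadratic form on the 3-dimensional space
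$S^2N^*$. The associated vector product turns $\Lambda^2\eta$ into a section of
$S^2N^*\otimes(\det N^*)^2$, orthogonal to the image of $\eta$. Where
$\sigma=0$, this image is isotropic by \eqref{eta}, so $\Lambda^2\eta=0$.
Therefore $\Lambda^2\eta=\sigma\cdot\nu|_N$ for some $\nu\in S_0^2V_\C^*$, by
Lemma \ref{BW} (i). The orthogonality says that $\nu\wedge h_1$ vanishes on
every $N\subset E$, that is, $\nu|_E\wedge h_1=0$. In dimension 3,
multiplication by a non-degenerate form is injective (for the identity matrix
it is proportional to $\nu\mapsto\operatorname{tr}\nu-\nu$). Hence $\nu=0$, and
every $\eta_N$ has rank at most 1.

For general $N$, the right-hand side of \eqref{eta} is not identically zero on
$L_N$. So $\eta_N$ is a linear function times a non-degenerate form, and it
vanishes at the zeros of $w$. Let $Z$ be a component of $\{w=0\}$. The variety
of pairs $(N,\psi)$ with $\psi\in Z$, $N\subset E_\psi$ is irreducible. It maps
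onto $\cF$, since each line meets $Z$. It follows that $h_1$ vanishes on $Z$.
As $H^0(S^2E^*(-1))=0$, the set $\{w=0\}$ is a hyperplane section. Thus $w=f^2$
with $f$ linear, and $h_0=h_1/f$ is as required.

\step4 By \eqref{adj}, at each point of $S^6$ the Taylor series of $h$ is plus
or minus the Taylor series of $h_0$, which is non-zero. Each sign defines a
closed set, so $h=\pm h_0$ on $S^6$. The same argument applies to the solution
$\bar h_0$, and gives $\bar h_0=\pm h_0$. The assertion about $W$ follows from
Lemma \ref{BW} (iii).

\step5 Now let $\det\Phi=0$. By \eqref{adj}, $\adj\Phi=0$ on $S^6$, so $\Phi$
has rank at most 1 on $Q$. If $\Phi=0$, then $W=0$. Otherwise $\Phi=c\mu^2$,
where $\mu\in H^0(E(k))$ has no divisorial zeros and $c\in H^0(\cO(4-2k))$. By
Lemma \ref{BW} (ii), $k=2$ and $c$ is constant. Since $E(2)=\Lambda^2E^*$, we
have $\mu=\omega|_E$ for a 2-form $\omega$. The reality of $W$ allows us to
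take $\omega$ real. If $\omega$ has rank 2, then $W$ is special. Assume that
its rank is at least 4. We claim that {\em some 3-dimensional irreducible
component of $Z=\{\mu=0\}$ meets $S^6$.}

Choose a basis $e_0,u_j,\bar u_j$ ($j=1,2,3$) of $V_\C$ with $e_0$ a unit
vector, $g(u_j,\bar u_j)=1$, $\omega(u_j,\bar u_j)=ia_j$, and all other
pairings zero. At most one $a_j$ vanishes. There is a chart on $Q$ in which $E$
is spanned by
\[
X_j=u_j+y_je_0+\sum_l\big(z_{jl}-\tfrac12y_jy_l\big)\bar u_l,\qquad z_{jl}=-z_{lj}.
\]
The eight charts obtained by the exchanges $u_j\leftrightarrow\bar u_j$, which
change the signs of the $a_j$, cover $Q$. In this chart
\[
i\,\omega(X_j,X_l)=(a_j+a_l)z_{jl}+\tfrac12(a_j-a_l)y_jy_l .
\]
Suppose the $|a_j|$ are not all equal. Then in each chart at most one sum
$a_j+a_l$ vanishes, and the corresponding difference does not. So $Z$ has pure
dimension 3, and it meets $S^6$ by Lemma \ref{top}.

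If the $|a_j|$ are equal, take the chart with $a_1=a_2=a_3$. There $Z$ is given
by $z=0$. These planes are obtained from $\langle u_1,u_2,u_3\rangle$ by
$\exp(e_0\wedge\sum y_j\bar u_j)$. The element $e_0\cdot\sum y_j\bar u_j$ has
square zero in the Clifford algebra, so the corresponding spinor is an affine
function of $y$. Hence this component of $Z$ is a linear $\mathbb P^3$, and it
meets $S^6$.

\step6 Take the completed local ring at a point of $S^6$ on this component, and
localize it at a minimal prime of height 3 over $I=(\mu_1,\mu_2,\mu_3)$. We get
a regular local ring in which $\mu_1,\mu_2,\mu_3$ is a regular sequence. The
Taylor series of $h$ satisfies $\adj h=c\mu^2$ and $\det h=0$, hence $h\mu=0$.
By exactness of the Koszul complex, $h_{jk}=\sum_lL_{jkl}\mu_l$ with $L$ skew
in $k,l$. Since $h$ is symmetric, $L$ is symmetric in $j,k$ modulo $I$. A
tensor with both symmetries is zero, so the entries of $h$ lie in $I^2$. Then
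$I^2\subset I^4$, contrary to Nakayama's lemma.\eop

\section{Integrability equations and hypersurfaces}\label{S4}

\subsection{The second fundamental form of a twistor structure}

Since $\mathfrak{so}(7)=\mathfrak g_2\oplus\{u\times\cdot\}$, there is a unique
$\tau\in\operatorname{End}TM$ such that the connection
$\nabla^c_X=\nabla_X+\tau X\times\cdot$ preserves $\rho$. We pull back both
connections to $S^6M$, and denote by $v$ the tautological section of
$\pi^*TM$. Then $\pi^*TM\otimes\C=E\oplus\C v\oplus\bar E$.

A complex tangent vector $\zeta$ to $S^6M$ is determined by $X=\pi_*\zeta$ and
$\xi=\nabla^c_\zeta v\in E\oplus\bar E$. Let $Y,Z$ be sections of $E$.
Differentiating $g(Y,v)=0$ and $v\times Y=-iY$ gives
$g(\nabla^c_\zeta Y,v)=-g(\xi,Y)$ and
$g(\nabla^c_\zeta Y,Z)=\frac i2\rho(\xi,Y,Z)$. Therefore
\begin{equation}\label{dE}
g(\nabla_\zeta Y,v)=-g(\xi+i\tau X,Y),\qquad
g(\nabla_\zeta Y,Z)=\tfrac i2\rho(\xi+2i\tau X,Y,Z).
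\end{equation}
The form $\rho$ has type $(3,0)+(0,3)$ on $v^\bot$ and is non-zero on $E$. So
the first expression determines the $\bar E$-component of $\xi$, the second
determines its $E$-component, and both can be prescribed freely.

Given a twistor structure, let $\tX\in B^{0,1}$ be the lift of $X\in E$, and put
\[
t(X,Y,Z)=g(\nabla_{\tX}Y,Z),\qquad i\,h(X,Y)=g(\nabla_{\tX}Y,v).
\]
By \eqref{dE}, twistor structures correspond bijectively to pairs of sections
$t$ of $E^*\otimes\Lambda^2E^*$ and $h$ of $E^*\otimes E^*$. When $t=0$ we have
\[
\nabla_{\tX}Y=\nabla^E_XY+i\,h(X,Y)v,\qquad \nabla^E_XY\in E.
\]

\begin{proposition}\label{eqs}
A twistor structure is integrable if and only if $t=0$, $h$ is symmetric,
$h\wedge h=R|_E$, and
\begin{equation}\label{cod}
i\big((\nabla^E_Xh)(Y,Z)-(\nabla^E_Yh)(X,Z)\big)=R(X,Y,Z,v)
\quad\text{for } X,Y,Z\in E.
\end{equation}
If $t=0$ and $h$ is the restriction of a symmetric tensor on $M$, the structure
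is integrable if and only if this is a hypersurface tensor.
\end{proposition}

\pf As $\nabla$ is torsion-free,
$\pi_*[\tX,\tY]=\nabla_{\tX}Y-\nabla_{\tY}X$. This lies in $E$ if and only if
$t$ and $h$ are symmetric in $X,Y$. Since $t$ is skew in its last two
arguments, it is then zero.

Assume this, and let $\zeta$ be the difference between $[\tX,\tY]$ and the lift
of its projection. This vector is vertical. By \eqref{dE}, it vanishes if and
only if $\nabla_\zeta Z$ is orthogonal to $E$ and to $v$ for all sections $Z$
of $E$. Use $\nabla_{[\tX,\tY]}=[\nabla_{\tX},\nabla_{\tY}]-R(X,Y)$ and
$g(\nabla_{\tX}v,U)=-ih(X,U)$ for $U\in E$. We obtain
\begin{align*}
g(\nabla_\zeta Z,U)&=(h\wedge h-R)(X,Y,Z,U),\\
g(\nabla_\zeta Z,v)&=i\big((\nabla^E_Xh)(Y,Z)-(\nabla^E_Yh)(X,Z)\big)-R(X,Y,Z,v).
\end{align*}
This proves the first statement.

If $h$ is the restriction of a section $k$ of $\pi^*S^2T^*M\otimes\C$, then
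\[
(\nabla^E_Xh)(Y,Z)=(\nabla_{\tX}k)(Y,Z)+ik(X,Y)k(v,Z)+ik(X,Z)k(Y,v).
\]
So \eqref{cod} becomes
\begin{equation}\label{cod2}
i\big((\nabla_{\tX}k)(Y,Z)-(\nabla_{\tY}k)(X,Z)\big)=(R-k\wedge k)(X,Y,Z,v).
\end{equation}
Let $k$ be pulled back from $M$. By Lemma \ref{BW} (iii), $h\wedge h=R|_E$ is
equivalent to \eqref{G}. Then the right-hand side of \eqref{cod2} vanishes, and
the same lemma shows that \eqref{cod2} is equivalent to \eqref{C}.\eop

For a hypersurface tensor $h$, we define $B^{0,1}_h$ as the structure given by
the pair $(0,h|_E)$.

\begin{example}\label{ex}
On flat $\R^7$ with constant $\rho$, take $t=0$ and $k=f(v)\,dx_1^2$, where $f$
is any smooth complex function on $S^6$. By \eqref{dE}, the vertical part of
$\tX$ is $dx_1(X)$ times a fixed vector field. So \eqref{cod2} holds, and
$k\wedge k=0$. This gives an infinite-dimensional family of
translation-invariant integrable structures, most of them not of the form
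$B^{0,1}_h$.
\end{example}

\begin{remark}
Here is a short proof of the $G_2$ case of the integrability criterion of
\cite{FL}. For the Levi-Civita connection, $\xi=\tau X\times v$. By \eqref{dE},
$t=0$ means that $\tau X$ has no $E$-component. For orthonormal $x,y$ the
vector $x+iy$ lies in $E_{x\times y}$, so $g(\tau(x+iy),x-iy)=0$. This forces
$\tau=0$. Then $h=0$, so $W=0$, and the Ricci-flat metric $g$ is flat.
\end{remark}

\subsection{The flat connection of a hypersurface tensor}\label{flat}

We recall the conformal Bonnet theorem (see \cite{BC}), with a proof which
covers complex $h$. The formulas will be needed again in Section \ref{S5}.

\begin{lemma}\label{cyc}
Let $\Delta\subset V'$ be vector spaces with $\dim\Delta\ge4$, and let
$\phi\in\Lambda^2\Delta^*\otimes V'$. If the cyclic sum of $\phi(Y,Z)\wedge X$
vanishes for all $X,Y,Z\in\Delta$, then $\phi=0$.
\end{lemma}

\pf Multiplying by $Y\wedge Z$ and varying $X$, we see that
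$\phi(Y,Z)\in\langle Y,Z\rangle$. In a basis, write
$\phi(x_j,x_l)=c_{jl}x_l-c_{lj}x_j$. The cyclic identity gives
$c_{jl}+c_{jm}=0$ for distinct $j,l,m$, so all $c_{jl}$ vanish.\eop

Let $\bV=\C p\oplus (TM\otimes\C)\oplus\C n\oplus\C q$. Extend $g$ to $\bV$ by
$\langle p,q\rangle=\langle n,n\rangle=1$, all other new pairings being zero.
Bivectors act by $(x\wedge y)z=\langle y,z\rangle x-\langle x,z\rangle y$.
Symmetric tensors $h,P$ and a 1-form $b$ define a metric connection on $\bV$:
\begin{equation}\label{D}
\begin{gathered}
D_Xp=X,\qquad D_Xn=-hX-b(X)p,\qquad D_Xq=PX+b(X)n,\\
D_XY=\nabla_XY-g(X,Y)q-P(X,Y)p+h(X,Y)n.
\end{gathered}
\end{equation}
Its curvature $F$ annihilates $p$. The $TM$-component of $F(X,Y)Z$ is given by
$R-h\wedge h-2g\wedge P$, and the $n$-component is the difference of the two
sides of \eqref{C}. So if \eqref{G} and \eqref{C} hold, then $F=\phi\wedge p$,
with $\phi$ taking values in $(TM\otimes\C)\oplus\C n$. The Bianchi identity
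and Lemma \ref{cyc} give $\phi=0$. Thus {\em $D$ is flat if and only if
\eqref{G} and \eqref{C} hold.}

If $D$ is flat and $M$ is simply connected, then $\bV\cong M\times\C^{10}$, and
$p$ is a map to the null cone with $\langle dp,dp\rangle=g$. This is what we
mean by a conformal immersion into the complex quadric. Conversely, such a map
can be locally completed to a frame in which the trivial connection has the
form \eqref{D}. The vector $n$ is unique up to sign and multiples of $p$, and
the latter change $h$ by multiples of $g$.

For real $h$ everything is defined over $\R$ in signature $(9,1)$, and $p$ is a
conformal immersion into $S^8$. For imaginary $h$, replacing $n$ by $in$ gives
signature $(8,2)$, and the conformal compactification of $\R^{7,1}$.

\subsection{Linear connections}

\noindent{\bf Proof of Theorem \ref{A}. Step 1.} By Proposition \ref{eqs},
$B^{0,1}_h$ is integrable. It determines $h$ modulo $g$ by Lemma \ref{BW} (i).
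On $S^6M$ consider the isotropic subbundles
\[
\bE=\C p\oplus E\ \subset\ \bE_+=\bE\oplus\C(v-in)\ \subset\ \pi^*\bV .
\]
For $X,Y\in E$ we have $D_{\tX}p=X$ and
\begin{equation}\label{Ep}
D_{\tX}Y=\nabla^E_XY+ih(X,Y)(v-in)-P(X,Y)p.
\end{equation}
So $D_{\tX}\bE\subset\bE_+$. Since $\bE_+$ is maximal isotropic and $D$ is
metric, $D_{\tX}$ preserves $\bE_+$.

Conversely, suppose $D_\zeta$ preserves $\bE_+$. Then
$\pi_*\zeta=D_\zeta p\in E$. Subtracting the lift of this vector we may assume
that $\zeta$ is vertical, and then $\zeta=0$ by \eqref{dE}.

For simply connected $M$, the bundle $\bE_+$ thus defines a map to the
10-dimensional variety of isotropic 5-planes in $\C^{10}$. The $(1,0)$-part of
its differential has kernel exactly $B^{0,1}_h$. Since $13-3=10$, this map is a
generic CR immersion.

\step2 By \eqref{dE}, the structure with $t=0$ and symmetric tensor $h$ is
given by $\xi_E=-2i(\tau X)_E$ and $\xi_{\bar E}=-i(\tau X+hX)_{\bar E}$. The
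operator $v\times\cdot$ acts as $-i$ on $E$ and as $i$ on $\bar E$. So, for
real $h$, this is the twistor structure of the linear connection
\begin{equation}\label{lin}
\nabla^h_XY=\nabla^c_XY-\tfrac12\big((3\tau+h)(Y\times X)+Y\times(\tau-h)X\big).
\end{equation}

\step3 Let $\nabla^0$ be the connection \eqref{lin} with $h=0$. Suppose that a
linear connection $\nabla^0+A$ gives an integrable structure. By \eqref{dE},
\[
ih(X,Y)=g(A_Xv,Y),
\]
and $t=0$ says that $g(A_Xv,Y')=0$ for $X\in E_v$, $Y'\in\bar E_v=E_{-v}$.

Fix a point of $M$. Write points of $Q$ as $\psi_0+iu$, with $\psi_0\in\C$,
$u\in V_\C$, so that $v=u/\psi_0$. By density, $g(A_Xu,Y')=0$ for all
$X\in E_{\psi_0+iu}$ and $Y'\in E_{\psi_0-iu}$. When $\psi_0=0$, these two
planes coincide. Hence $h=-ig(A_Xu,Y)/\psi_0$ has no pole on $Q$. By Lemma
\ref{BW} (i), it is the restriction of a trace-free form.

Replacing $(v,X,Y)$ by $(-v,\bar X,\bar Y)$ conjugates $-ig(A_Xv,Y)$, so this
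form is real. It is a hypersurface tensor by Proposition \ref{eqs}. The last
assertion of (ii) follows from Subsection \ref{flat}, the sign of $n$ being
fixed by the orientations.\eop

\section{Arbitrary connections}\label{S5}

We now prove Theorem \ref{B}. Let $h$ be the section of $S^2E^*$ given by
Proposition \ref{eqs}. On each fibre it satisfies $h\wedge h=W|_E$. At a
non-special point, Proposition \ref{rigid} shows that $h$ is the restriction of
a unique trace-free form. This form depends smoothly on the point, because $h$
does. With Proposition \ref{eqs}, this proves (ii). It also proves (i), which
holds at special points by definition.

On an open set where $W=0$, the zero tensor is a hypersurface tensor. So (iii)
reduces to the following statement: {\em a non-empty open set $U$ on which $W$
is special and nowhere zero has a non-empty open subset with a hypersurface
tensor.} We shrink $U$ freely.

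The plan is to reduce \eqref{G} and \eqref{C} to a system on a surface. The
twistor structure provides a solution which depends on $v$, and we remove this
dependence. The cases which appear are those of Cartan's theory of deformable
hypersurfaces (\cite{C}, \cite[Chapter 17]{DT}).

\step1 {\em Passing to a surface.} Write
$R=\kappa\,\gamma\wedge\gamma+2g\wedge P$ with $\gamma=(e^1)^2+(e^2)^2$. These
data can be chosen smooth, since $e_1\wedge e_2$ is an eigenvector of $W$ with
a simple eigenvalue. Put $\Delta=\langle e_1,e_2\rangle^\bot$ and
$\Omega=\kappa\,e^1\wedge e^2$.

Let $D$ be the connection \eqref{D} on $\bV_0=\R p\oplus TM\oplus\R q$, with
this $P$ and with $h=0$, $b=0$. Its curvature is
$F=\Omega\otimes e_1\wedge e_2+\phi\wedge p$, where $\phi$ is a $TM$-valued
2-form. The $\Lambda^2TM$-component of the Bianchi identity is
\[
\sum_{\rm cyc}\phi(Y,Z)\wedge X=-d\Omega(X,Y,Z)\,e_1\wedge e_2
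-\sum_{\rm cyc}\Omega(Y,Z)\nabla_X(e_1\wedge e_2).
\]
We use it three times.
\begin{itemize}
\item For $X,Y,Z\in\Delta$ the right side is zero. So $\phi|_\Delta=0$ by Lemma
\ref{cyc}.
\item For $X,Y\in\Delta$ and $Z=e_a$, the left side lies in $TM\wedge\Delta$
and the right side in $\R\, e_1\wedge e_2$. So
$\phi(Y,e_a)\wedge X=\phi(X,e_a)\wedge Y$, which gives $\phi(X,e_a)=0$.
\item For $X\in\Delta$, $Y=e_1$, $Z=e_2$, the right side has no
$\Lambda^2\Delta$-component. So $\phi(e_1,e_2)\in\Delta^\bot$.
\end{itemize}
It follows that $F=\Omega\otimes f_1\wedge f_2$, where $f_a=e_a+H_ap$ for some
functions $H_a$. Put $\Pi=\langle f_1,f_2\rangle$, and let
$\cK=\Pi^\bot\subset\bV_0$. Note that $\cK\cap p^\bot=\R p\oplus\Delta$.

Since $D(f_1\wedge f_2)$ takes values in $\Pi\wedge\cK$, the Bianchi identity
now says that $d\Omega=0$ and that $\Pi$ is parallel along $\Delta$. So
$\Delta$ is integrable. Let $\Sigma$ be its local leaf space. The curvature $F$
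vanishes on contraction with $\Delta$. Hence $\bV_0$, $D$, $\Pi$, $\cK$ and
$\Omega$ are pulled back from $\Sigma$. Rotating the $e_a$, we may assume the
same for the $f_a$.

\step2 {\em The system on $\Sigma$.} Let $\cA=T^*\Sigma\otimes\Pi$, with
elements $k=k_1f_1+k_2f_2$ and quadratic form $\det k=k_1\wedge k_2/\Omega$.
Define $\beta:\cK\to\cA^*$ by
\[
k\cdot\beta(\lambda)=\sum_ak_a\wedge\langle D\lambda,f_a\rangle/\Omega ,
\]
and extend it by zero on $\Pi$. We may assume that $\beta$ has constant rank
$r$. Let $\cN\subset\cA$ be the annihilator of its image. Since
$\langle Dp,f_a\rangle=e^a$, we have $\beta(p)\ne0$ and $1\le r\le4$. The
equation $k\cdot\beta(p)=0$ says that $\sum k_a\otimes e^a$ is symmetric.

For a complex $k$ with this property, $D^k=D+n\wedge k$ is the connection
\eqref{D} on $\bV$ with $h=\sum k_a\otimes e^a$ and $b=\sum H_ak_a$. Its
curvature is
\begin{equation}\label{Fk}
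(1-\det k)\,\Omega\otimes f_1\wedge f_2+n\wedge d^Dk,\qquad
\langle d^Dk,\lambda\rangle=\langle d'k,\lambda\rangle+(k\cdot\beta(\lambda))\,\Omega,
\end{equation}
where $d'$ is the covariant exterior derivative of the bundle $\Pi$. By
Subsection \ref{flat}, it suffices to solve, on an open subset of $\Sigma$, the
system
\begin{equation}\label{S}
k\in\cN\otimes\C,\qquad \det k=1,\qquad d'k=0.
\end{equation}

The bundle $\ker\beta\subset\cK$ has rank at least 3 and is parallel along
$\Delta$. If it were orthogonal to $p$ on an open set, it would also be
orthogonal to $D_\Delta p=\Delta$, hence contained in $\R p$. So we may assume
that $\ker\beta\not\subset p^\bot$. Then $\beta$ induces a surjection
\[
C:\Delta\to\im\beta/\R\beta(p),
\]
whose kernel $\Delta_0$ has rank $6-r$.

\step3 {\em The solution depending on $v$.} Let $\cU\subset S^6U$ be the dense
open set where $\Omega|_E\ne0$. On $\cU$ the intersection
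$E\cap(\Delta\otimes\C)$ is a line. Let $\mu$ be a local generator. The
equation $h\wedge h=\kappa\,\gamma\wedge\gamma|_E$ shows that $h$ has rank 2
and kernel $\C\mu$. So $h=\sum k_a\otimes e^a|_E$ for a unique section $k$ of
$\cA\otimes\C$ over $\cU$ with $k\cdot\beta(p)=0$, and $\det k=1$.

Regard $k$ as a $\Pi\otimes\C$-valued 1-form on $\cU$, and form the connection
$D^k$ on $\pi^*\bV$. Formulas \eqref{Ep} and \eqref{Fk} remain valid, so $D^k$
preserves $\bE_+$ along $B^{0,1}$. Since $B^{0,1}$ is involutive, the curvature
$n\wedge d^Dk(\tX,\tY)$ preserves $\bE_+$ too. As $n\notin\bE_+$, we get
\begin{equation}\label{key}
\langle d'k(\tX,\tY),\lambda\rangle+(k\cdot\beta(\lambda))\,\Omega(X,Y)=0
\qquad\text{for } X,Y\in E,\ \lambda\in\bE.
\end{equation}
The projection $\bE\to\Pi\otimes\C$ is onto, with kernel $\langle p,\mu\rangle$.
In particular,
\begin{equation}\label{kmu}
k\cdot\beta(p)=k\cdot\beta(\mu)=0.
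\end{equation}

\step4 {\em The case $r=1$.} Here $\cN$ consists of the forms
$k_a=\sum k_{ab}\theta_b$ with $k_{ab}$ symmetric, for some coframe
$\theta_1,\theta_2$ on $\Sigma$. Since $k$ may be multiplied by $i$, it is
enough to find a real solution of $d'k=0$ with $k_{11}k_{22}-k_{12}^2$ equal to
a given negative function.

Take $k_{11}\neq0$ and eliminate $k_{22}$. In terms of the dual frame
$\partial_1,\partial_2$, the system is
\[
\partial_2\binom{k_{11}}{k_{12}}=
\begin{pmatrix}0&1\\-k_{22}/k_{11}&2k_{12}/k_{11}\end{pmatrix}
\partial_1\binom{k_{11}}{k_{12}}+\text{terms of order }0.
\]
The discriminant of this matrix is $4(k_{12}^2-k_{11}k_{22})/k_{11}^2>0$. So
the quasilinear system is strictly hyperbolic, and its Cauchy problem has
smooth local solutions \cite[Chapter 16]{T}.

\step5 {\em The case $r=2$.} On a dense subset of $\cU$ we have $C\mu\ne0$, so
$\beta(p)$ and $\beta(\mu)$ span $\im\beta$. By \eqref{kmu} and \eqref{key},
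$k$ takes values in $\cN\otimes\C$, and $d'k$ vanishes on $B^{0,1}$. We may
assume that $\det|_\cN$ has constant rank. This rank is not zero, because
$\det k=1$.

Suppose it is 2. Then $k=t\,\theta_1g_1+t^{-1}\theta_2g_2$, where $\theta_j$ is
a complex coframe on $\Sigma$, $g_j$ is a frame of $\Pi\otimes\C$, and $t$ is a
function on $\cU$. The $g_j$-component of $d'k=0$ prescribes
$dt\wedge\theta_j$. So this equation is equivalent to $dt=\alpha(t)$, where
$\alpha$ is a 1-form on $\Sigma$ which is a Laurent polynomial in $t$. This
equivalence holds both on $B^{0,1}$ and for functions $t$ on $\Sigma$.

Let $G=d_\Sigma\alpha+\alpha\wedge\partial_t\alpha$. Since $B^{0,1}$ is
involutive, $G(t)=0$ on $\cU$. If $G$ is the zero polynomial over an open
subset of $\Sigma$, the Frobenius theorem solves \eqref{S}. Otherwise we may
assume that $G$ is a non-zero polynomial at every point. Choose a point of
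$\cU$ where the multiplicity $m$ of the root $t$ is minimal. Nearby, $t$ is a
simple root of $\partial_t^{m-1}G$. Hence $t$ is pulled back from $\Sigma$, and
it gives a solution of \eqref{S}.

Suppose that $\det|_\cN$ has rank 1. Its kernel is spanned by a real
decomposable element $\theta g_1$. Locally $k=l+t\,\theta g_1$, where $l$ is a
section of $\cN\otimes\C$ over $\Sigma$ with $\det l=1$. The component of
$d'k=0$ orthogonal to $g_1$ is an equation $a_0+ta_1=0$, with $a_0,a_1$ defined
on $\Sigma$. If $a_1\ne0$ somewhere, then $t$ is pulled back from $\Sigma$
there, and we are done. Otherwise $a_0=a_1=0$. The remaining component is then
a linear ordinary differential equation for $t$ along the real curves
$\theta=0$, which can be solved.

\step6 {\em The case $r\ge3$: the value of $k$.} Fix $x\in U$ and a non-zero
null vector $\mu_0\in\Delta_0\otimes\C$ at $x$. One exists because
$\dim\Delta_0\ge2$. The planes $E\ni\mu_0$ form a subspace
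$\mathbb P^3\subset Q$, which contains a point $v_0\in S^6$. This point need
not belong to $\cU$, so we work at the generic point of $\mathbb P^3$, as
follows.

Trivialize $TM$ near $x$ by a $G_2$-frame. Taylor series at $(x,v_0)$ form a
ring $\C[[x_1,\dots,x_7,y_1,\dots,y_6]]$. Here the $y_j$ are holomorphic
coordinates on $Q$, chosen so that $\mathbb P^3=\{y_1=y_2=y_3=0\}$. Let
$(\cO,\gm)$ be the localization of this ring at the prime ideal
$(x_1,\dots,x_7,y_1,y_2,y_3)$. It is a regular local ring, and smooth vector
fields act on it by derivations, mapping $\gm^2$ into $\gm$.

The form $\Omega|_E$ is not identically zero on $\mathbb P^3$, so one of its
components $\delta$ is a unit of $\cO$. The coefficients of $k$ are smooth
functions divided by powers of $\delta$, and $\mu$ can be chosen in the same
way. After clearing denominators, the identities of Step 3 extend by continuity
to a neighbourhood of $(x,v_0)$. They therefore hold over $\cO$. We write
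$\equiv$ for congruence modulo $\gm$, and normalize $\mu$ so that
$\mu\equiv\mu_0$.

Choose a smooth frame $\beta(p),\epsilon_1,\dots,\epsilon_{r-1}$ of $\im\beta$
near $x$, independently of $\mu_0$. Write
\[
\beta(\mu)=c_0\beta(p)+\sum_{j\ge1}c_j\epsilon_j,\qquad c_j\in\gm\ \text{ for } j\ge1 .
\]
The map $E\mapsto[\mu]$ to the quadric of $\Delta\otimes\C$ is
$SO(\Delta)$-equivariant, hence a submersion. Moreover, $C$ is still surjective
on $\mu_0^\bot$, since $\bar\mu_0\in\ker C$ and $g(\mu_0,\bar\mu_0)\neq0$. So
$c_1,\dots,c_{r-1}$ are independent in $\gm/\gm^2$, and they form a regular
sequence. By \eqref{kmu},
\begin{equation}\label{syz}
\sum_{j\ge1}c_j\,(k\cdot\epsilon_j)=0.
\end{equation}
Hence $k\cdot\epsilon_j\equiv0$ for all $j$, that is, $k$ annihilates
$\im\beta$ modulo $\gm$. Since $\det k=1$, the form $\det$ is non-zero on
$\cN_x$. This excludes $r=4$.

For $r=3$, $\cN$ is a line bundle, and $x$ was arbitrary. So $\cN\otimes\C$ has
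a local section $k^0$ over $\Sigma$ with $\det k^0=1$. It remains to prove that
$d'k^0=0$ at $x$.

\step7 {\em The case $r=3$: the derivative of $k$.} We have $k\equiv\pm k^0$,
and changing the sign of $k^0$ if necessary we assume $k\equiv k^0$. Let
$\epsilon^1,\epsilon^2$ be the sections of $\cA$ which annihilate $\beta(p)$,
are orthogonal to $\cN$, and are dual to $\epsilon_1,\epsilon_2$. By
\eqref{syz},
\begin{equation}\label{kf}
k=(1+e)k^0+f\,(c_2\epsilon^1-c_1\epsilon^2),\qquad f\in\cO,\quad e\in\gm .
\end{equation}
The equation $\det k=1$ gives $e\in\gm^2$.

Put $\lambda=\mu-c_0p$, so that $\beta(\lambda)=c_1\epsilon_1+c_2\epsilon_2$.
Modulo $\gm$, $\lambda$ is the unique vector $\lambda_0\in\ker\beta\otimes\C$
of the form $\mu_0-cp$. It depends linearly on $\mu_0$.

Let $X\in E$. Since $h(X,\mu)=0$, we have $D_{\tX}\lambda\in\bE$. The
$\Pi$-component of this vector vanishes modulo $\gm$, because
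$\beta(\lambda)\equiv0$. So $D_{\tX}\lambda$ is congruent to a combination of
$p$ and $\mu$, and $\epsilon^j\cdot\beta(D_{\tX}\lambda)\equiv0$.
Differentiating $\beta(\lambda)=c_1\epsilon_1+c_2\epsilon_2$, we obtain
\begin{equation}\label{dc}
\tX c_j\equiv\epsilon^j\cdot(D_X\beta)(\lambda_0).
\end{equation}
Here $D\beta$ is computed on $\Sigma$, using any connection on $\cA$. So the
right side depends only on $\mu_0$ and on the image of $X$ in $T\Sigma$, and it
is linear in $\mu_0$.

Choose sections $X,Y$ of $E$ over $\cO$ which project to a fixed frame
$\partial_1,\partial_2$ of $T\Sigma$. Since $k$ annihilates $\im\beta$ modulo
$\gm$, \eqref{key} gives $d'k(\tX,\tY)\equiv0$. Substituting \eqref{kf} and
\eqref{dc}, we find
\[
d'k^0(\partial_1,\partial_2)+f\,\Psi(\mu_0)\equiv0 .
\]
Here $\Psi:\Delta_0\otimes\C\to\Pi\otimes\C$ is a linear map at the point $x$,
which does not depend on the choice of $\mu_0$.

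Let $\ell$ be any linear functional on $\Pi_x\otimes\C$. Since
$\dim\Delta_0=3$, the linear form $\ell\circ\Psi$ vanishes on some non-zero
null vector. Taking this vector as $\mu_0$, we get
$\ell(d'k^0(\partial_1,\partial_2))=0$ at $x$. Hence $d'k^0=0$, and $k^0$
solves \eqref{S}. This completes the proof of Theorem \ref{B}.\eop

\end{document}
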